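\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KC}{\textsc{$k$-Clustering}}
\newcommand{\CS}{\textsc{Cluster Selection}}

\title{Parameterized $k$-Clustering in single-exponential\\ and almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \KC, a multiset of $n$ vectors in $\Z^d$ has to be split into $k$ clusters of total cost at most $D$, where a vector $x$ with centroid $c$ pays $\|x-c\|_p^p$. For every $p\in(0,1]$, Fomin, Golovach and Simonov solved this problem in time $2^{O(D\log D)}(nd)^{O(1)}$. We improve both factors at once: for every $\varepsilon>0$, there is a deterministic algorithm with running time $2^{O(D)}n^{1+\varepsilon}d$. For $k\le D$ we lower the exponent to $O(\sqrt{kD}\log(2D/k))$, which is $o(D)$ whenever $k=o(D)$, and for $k\le D/\log^2D$ we lower it to $O(\sqrt{kD})$. These exponents are optimal up to a factor $D^{o(1)}$, unless 3-SAT on formulas of size $\mu$ is solvable in time $2^{O(\mu^{1-\delta})}$ for some $\delta>0$.
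\end{abstract}

\section{Introduction}

For $p>0$ and $x,y\in\mathbb{R}^d$, let
\[\dist_p(x,y)=\sum_{j=1}^d|x[j]-y[j]|^p.\]
We study the following problem, which for $p=1$ is \textsc{$k$-Median} in the $L_1$ norm.

\begin{quote}
\KC\ with distance $\dist_p$\\
\emph{Input:} A multiset $X$ of $n$ vectors in $\Z^d$, a positive integer $k$, and a budget $D\ge0$.\\
\emph{Task:} Decide whether $X$ can be split into at most $k$ clusters $C_i$ with centroids $c_i\in\mathbb{R}^d$ so that $\sum_i\sum_{x\in C_i}\dist_p(x,c_i)\le D$.
\end{quote}

The problem is NP-hard already for two clusters of binary vectors \cite{Feige}. Fomin, Golovach and Panolan \cite{FGP} solved the binary case in time $2^{O(D\log D)}(nd)^{O(1)}$. They also gave an algorithm for few clusters, with exponent $O(k\sqrt{D\log(k+D)})$ in the preprint and $O(\sqrt{kD\log(k+D)\log k})$ in the journal version. The main theorem of Fomin, Golovach and Simonov \cite{FGS} extends the bound $2^{O(D\log D)}(nd)^{O(1)}$ to integer vectors and all $p\in(0,1]$. It rests on a hypergraph enumeration algorithm of Marx \cite{Marx}, which contributes a factor $n^6d^2$ to the analysis. Later work on categorical clustering uses the same method \cite{BFGS,FGPu}, and we know of no published improvement of the bound; see the recent account in \cite{CKSS}.

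\medskip\noindent\textbf{Our results and approaches.}
Our main result makes the dependence on $D$ single-exponential and the dependence on the input size almost linear. All our algorithms are deterministic.

\begin{theorem}\label{thm:main}
For every $p\in(0,1]$, \KC\ with distance $\dist_p$ is solvable in time
\[2^{O(D)}\binom{\lceil D\rceil+\lfloor\log n\rfloor}{\lceil D\rceil}\,nd\log n .\]
In particular, for every $\varepsilon>0$ it is solvable in time $2^{O(D)}n^{1+\varepsilon}d$.
\end{theorem}

Thus the problem takes time $n^{1+o(1)}d$ whenever $D=o(\log n)$.

The algorithm of \cite{FGS} works through the problem \CS. There, $m$ vectors with positive integer weights are divided into $t$ groups, and one vector from each group has to be chosen so that the resulting cluster costs at most $D$. This route is unlikely to give Theorem~\ref{thm:main}, because an almost linear algorithm for \CS\ would detect triangles in almost linear time (Section~\ref{sec:final}).

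We use a freedom that \CS\ does not have: a cluster can be replaced by any other cluster with the same number of distinct points and no larger cost. Starting from one member of a cluster, we try to discover its centroid by asking for the cheapest points at a few nearby locations. Each answer either reveals a further part of the centroid, or supplies so many cheap points that they form a replacement.

When there are fewer clusters than units of budget, the exponent can be reduced further.

\begin{theorem}\label{thm:sub}
For every $p\in(0,1]$, instances of \KC\ with $k\le D$ are solvable in time $2^{O(E)}+O((D+\log n)nd)$, where
\[E=\sqrt{kD}+\min\bigl\{k\log k,\ \sqrt{kD}\log(D/k)\bigr\}.\]
\end{theorem}

So the running time is subexponential in $D$ on the whole range $k=o(D)$, which is new even for binary vectors. We have $E=O(\sqrt{kD})$ if $k\le D/\log^2D$ or $k=\Omega(D)$, and $E=O(\sqrt{kD}\log\log D)$ in between. The exponent $\sqrt{kD}$ has an analogue for \textsc{Cluster Editing} \cite{FKPPV}.

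One ingredient of the proof is a faster replacement for Marx's enumeration. It also improves the $2^{O(D\log D)}(md)^{O(1)}$ algorithm of \cite{FGS} for \CS.

\begin{theorem}\label{thm:select}
For every $p\in(0,1]$, \CS\ is solvable in time $2^{O(D/t)}(md)^{O(1)}$.
\end{theorem}

Finally, we show that the exponents are close to optimal. In view of the reported failure of the Exponential Time Hypothesis (see \cite{MIT}), we state the lower bound as a reduction.

\begin{theorem}\label{thm:lower}
Given a 3-CNF formula of size $\mu$ and an integer $2\le k\le\mu$, one can compute in polynomial time a list of instances of \KC\ with binary vectors, at most $k$ clusters, and budget at most $(\mu^2/k)\log^{O(1)}\mu$, with the following property. For every $p\in(0,1]$, the formula is satisfiable if and only if the list contains a yes-instance.
\end{theorem}

Take $k\approx\mu^{2\tau/(1+\tau)}$ for a fixed $\tau\in[0,1]$. It follows that instances with budget at most $D$ and at most $\max\{2,D^\tau\}$ clusters cannot be solved with exponent $D^{(1+\tau)/2-\Omega(1)}$, unless 3-SAT can be solved with exponent $\mu^{1-\Omega(1)}$. Table~\ref{tab} collects the upper bounds.

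\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Range of $k$ & Exponent & Dependence on $n,d$ & Source\\\hline
all & $O(D\log D)$ & $(nd)^{O(1)}$ & \cite{FGS}\\
all & $O(D)$ & $n^{1+\varepsilon}d$ & Theorem~\ref{thm:main}\\
$k\le D$ & $O(\sqrt{kD}\log(2D/k))$ & $nd\log n$ & Theorem~\ref{thm:sub}\\
$k\le D/\log^2D$ & $O(\sqrt{kD})$ & $nd\log n$ & Theorem~\ref{thm:sub}\\\hline
\end{tabular}
\caption{Running times for \KC\ with $p\in(0,1]$.}\label{tab}
\end{table}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sparse} reduces the search for clusters to sparse vectors, and Section~\ref{sec:linear} proves Theorem~\ref{thm:main}. Theorems~\ref{thm:sub} and~\ref{thm:select} are proved in Section~\ref{sec:sub}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries and notation}\label{sec:prelim}

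\noindent\textbf{Vectors.}
We fix $p\in(0,1]$ and write $\dist=\dist_p$ and $\|x\|=\dist(x,0)$. The triangle inequality holds for $\dist$ in each coordinate separately. Let $\supp x$ be the set of nonzero coordinates of $x$, and let $\Ham(x,y)=|\supp(x-y)|$. For integer vectors, $\Ham(x,y)\le\dist(x,y)$. The vector $x_J$ is obtained from $x$ by setting all coordinates outside $J$ to zero.

Logarithms are binary, and $[a]=\{1,\dots,a\}$. For $0<u\le a$, an $a$-element set has at most $(ea/u)^u$ subsets of size at most $u$.

\medskip\noindent\textbf{Computation.}
Hidden constants may depend on $p$ and $\varepsilon$. Arithmetic on input numbers takes unit time. For $p<1$, costs are sums of $p$-th powers of integers, and we assume that such numbers can be added and compared in unit time. For $p=1$ all costs are integers. Our algorithms find the optimal cost whenever it is at most $D$, so we may round $D$ up to a positive integer.

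\medskip\noindent\textbf{Clusters.}
Equal vectors can be sent to the same nearest centroid. We therefore merge them, in time $O(nd\log n)$, and regard $X$ as a set of $N$ \emph{points} with positive integer weights $w$. The \emph{price} of a point $y$ at a vector $c$ is $w(y)\dist(y,c)$. For a cluster $C$, $\cost(C)$ is the minimum over $c$ of the total price of its points. The next claim is essentially from \cite{FGS}.

\begin{claim}\label{cl:major}
Every cluster has an integral optimal centroid. If $c$ is an optimal centroid and $v\ne c[j]$, then the points with $x[j]=v$ carry at most half of the weight of the cluster.
\end{claim}
\begin{proof}
In each coordinate, the cost is concave between consecutive input values and grows outside their range. So it is minimized at an input value. If more than half of the weight has value $v$, then moving $c[j]$ to $v$ strictly lowers the cost, by the triangle inequality.
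\end{proof}

From now on all centroids are integral. A point that is not a centroid pays at least its weight, so we may assume $k<N\le k+D$. The points of a cluster of cost at most $D$ are pairwise within distance $D$, and the cluster is non-constant in at most $D$ coordinates.

\begin{claim}\label{cl:count}
There are $2^{O(s+\rho)}$ vectors $z\in\Z^s$ with $\|z\|\le\rho$.
\end{claim}
\begin{proof}
Their number is at most $2^\rho\sum_{z\in\Z^s}2^{-\|z\|}=2^\rho\bigl(\sum_{a\in\Z}2^{-|a|^p}\bigr)^s$, and the last series converges.
\end{proof}

\section{From \KC\ to sparse vectors}\label{sec:sparse}

We first cover $X$ by a few sets, each of which is sparse after a translation. The construction is a variant of the errata trees of Cole, Gottlieb and Lewenstein \cite{CGL}. Let $\ell=\lfloor\log N\rfloor$ and $\beta=\binom{D+\ell}{D}$.

\begin{lemma}\label{lem:buckets}
In time $O(\beta Nd\log(\beta N))$ one can compute a family of \emph{buckets} $X_b\subseteq X$, indexed by vectors $b\in\Z^d$, such that
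\begin{enumerate}
\item[(i)] $\Ham(x,b)\le D$ for all $x\in X_b$;
\item[(ii)] every cluster of cost at most $D$ is contained in a bucket;
\item[(iii)] every point lies in at most $\beta$ buckets.
\end{enumerate}
\end{lemma}
\begin{proof}
We build a tree of depth $d$. A node of depth $j$ stands for a string of $j$ integers. It holds a set of points, each with at most $D$ mismatches against this string in the first $j$ coordinates. The root holds $X$.

To expand a node of depth $j-1$, group its points by their $j$-th coordinate, and create one child for each value that occurs. Call one largest group, and its child, \emph{heavy}. Every point goes to the child of its own value. A point outside the heavy group is also copied to the heavy child, unless it already has $D$ mismatches. The leaves are the buckets, and (i) is immediate.

For (ii), descend from the root with the cluster $C$. In a coordinate where $C$ is constant, take the child of that value. In any other coordinate, take the heavy child. Mismatches arise only in steps of the second kind, and there are at most $D$ of these. So all of $C$ reaches a leaf.

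For (iii), note that no child holds more points than its parent, and a non-heavy child holds at most half as many. Follow a point $x$ to a leaf containing it. Write $0$ whenever it enters a non-heavy child, and $1$ whenever it is copied to a heavy child. The resulting word has at most $\ell$ zeros and $D$ ones. The words of two different leaves differ at the position written where their paths part. Hence they remain distinct when extended to exactly $\ell$ zeros and $D$ ones, and there are at most $\beta$ of them.

Every point held by a node continues to a leaf. So each level has total size at most $\beta N$, and it can be built from the previous one by sorting.
\end{proof}

\section{The almost linear algorithm}\label{sec:linear}

A point of weight more than $D$ must coincide with its centroid, so we cap all weights at $D+1$. In the first two subsections we fix a bucket $Y=X_b$ and translate it so that $b=0$. Then $|\supp y|\le D$ for every $y\in Y$, and we store vectors as lists of nonzero entries.

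\subsection{Finding the cheapest points}

For a vector $c$, let $\Top(c)$ consist of $2D$ cheapest points of $Y$ among those of price at most $D$ at $c$, or of all such points if there are fewer. Ties are resolved by the procedure below. The property we need is:
\begin{quote}
$(\ast)$ If $y\in Y\setminus\Top(c)$ has price at most $D$ at $c$, then $\Top(c)$ consists of $2D$ points, none more expensive than $y$.
\end{quote}

\begin{lemma}\label{lem:top}
After preprocessing in time $2^{O(D)}|Y|\log n$, the set $\Top(c)$ can be computed in time $2^{O(D)}\log n$ for any $c\in\Z^d$ with $|\supp c|\le2D$.
\end{lemma}
\begin{proof}
For every $y\in Y$ and $T\subseteq\supp y$, file $y$ under the key $(y_T,w(y))$. Under a key $(v,\omega)$, keep only the $2D$ points $y$ with the smallest $\|y-v\|$. Given $c$, scan all keys $(v,\omega)$ with $\supp v\subseteq\supp c$ and $\dist(v,c)\le D$, and select $\Top(c)$ from the points found. By Claim~\ref{cl:count}, there are $2^{O(D)}$ such keys.

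Let $y$ have price at most $D$, and let $v=y_T$ for $T=\supp y\cap\supp c$. Then $\dist(y,c)=\|y-v\|+\dist(v,c)$, so the key $(v,w(y))$ is scanned. If $y$ was not kept there, then $2D$ points $y'$ of the same weight were kept, and they satisfy
\[\dist(y',c)\le\|y'-v\|+\dist(v,c)\le\dist(y,c).\]
This gives $(\ast)$.
\end{proof}

\subsection{Replacing a cluster}

The following lemma is the core of the algorithm. In it, $R$ stands for the points used by other clusters.

\begin{lemma}\label{lem:replace}
In time $2^{O(D)}|Y|\log n$ one can compute a list $\mathcal L$ of $2^{O(D)}|Y|$ integer vectors, each with at most $2D$ nonzero entries, with the following property. Let $C\subseteq Y$ be a cluster of cost at most $D$, and let $R\subseteq X\setminus C$ satisfy $|R|+|C|\le2D$. Then there are $c'\in\mathcal L$ and $C'\subseteq\Top(c')\setminus R$ such that $|C'|=|C|$ and the total price of $C'$ at $c'$ is at most $\cost(C)$.
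\end{lemma}
\begin{proof}
We describe a process that knows $C$ and produces $c'$ and $C'$. We then show that $c'$ has a short description, so that all possible outcomes can be listed without knowing $C$.

Let $t=|C|$, and let $c$ be an optimal centroid of $C$. For $J\subseteq\supp c$ put $a(J)=\|c_J\|$, so that $a(J)\ge|J|$. For $y\in C$ put $A_y=\supp c\setminus\supp y$, so that $a(A_y)\le\dist(y,c)$. Choose $z\in C$ minimizing $a(A_z)$. Then
\begin{equation}\label{eq:az}
a(A_z)\le D/t\qquad\text{and}\qquad|\supp c|\le|\supp z|+|A_z|\le2D .
\end{equation}

\smallskip\noindent\emph{The process.}
We maintain a set $Q\subseteq A_z$ of undiscovered coordinates, initially $Q=A_z$. The discovered part of the centroid is $u_1=c-c_Q$. If $Q=\emptyset$, we stop with $c'=c$ and $C'=C$. Otherwise we perform the following round.

Let $C_1$ be the set of points of $C$ whose support meets $Q$, and let $C_0=C\setminus C_1$. By Claim~\ref{cl:major}, $C_1\neq\emptyset$. Let $y$ be a point of $C_1$ with the smallest price at $c$, and put $q=a(Q\cap\supp y)\ge1$. Since $a(A_y)\ge a(A_z)\ge a(Q)$, we have
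\[a(A_y\setminus Q)=a(A_y)-\bigl(a(Q)-q\bigr)\ge q .\]
Every coordinate contributes at least $1$ to $a$. So there is a set $A\subseteq A_y\setminus Q$ with $a(A)\ge q$ and $|A|\le\lceil q\rceil$. Put $u_2=u_1-c_A$.

Consider the cluster in which every point of $C_1$ is replaced by a copy of $y$. With $W_0=w(C_0)$ and $W_1=|C_1|\,w(y)$, its total price at a vector $u$ is
\[\Phi(u)=\sum_{x\in C_0}w(x)\dist(x,u)+W_1\dist(y,u).\]

\begin{claim}\label{cl:two}
For some $u\in\{u_1,u_2\}$ we have $\Phi(u)\le\cost(C)$.
\end{claim}
\begin{proof}
By the choice of $y$, $\Phi(c)\le\cost(C)$. Every $x\in C_0$ vanishes on $Q$, and $a(Q)\ge q$. Therefore
\[\dist(x,u_1)\le\dist(x,c)-q,\qquad\dist(x,u_2)\le\dist(x,c)-q+a(A).\]
The point $y$ vanishes on $Q\setminus\supp y$ and on $A$. Therefore
\[\dist(y,u_1)\le\dist(y,c)+q,\qquad\dist(y,u_2)\le\dist(y,c)+q-a(A).\]
Adding up, we get
\[\Phi(u_1)-\Phi(c)\le(W_1-W_0)\,q,\qquad\Phi(u_2)-\Phi(c)\le(W_0-W_1)\bigl(a(A)-q\bigr).\]
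Since $a(A)\ge q>0$, one of the two right-hand sides is nonpositive.
\end{proof}

Fix such a $u$. The price of $y$ at $u$ is at most $\Phi(u)\le D$. There are two cases.
\begin{itemize}
\item If $y\notin\Top(u)$, then by $(\ast)$ the set $\Top(u)$ contains $|C_1|$ points outside $R\cup C_0$, none more expensive than $y$. Together with $C_0$ they form a set $C'$ of total price at most $\Phi(u)$. We stop with $c'=u$.
\item If $y\in\Top(u)$, we replace $Q$ by $Q\setminus\supp y$ and continue.
\end{itemize}
After stopping, as long as $C'$ has a point outside $\Top(c')$, we swap it for a point of $\Top(c')\setminus(R\cup C')$. By $(\ast)$, such a point exists and the total price does not increase. So $c'$ and $C'$ are as required.

\smallskip\noindent\emph{Describing $c'$.}
Each round uses a new point $y$ and new coordinates of $A_z$. By \eqref{eq:az}, the number $s$ of rounds satisfies $s\le\min\{t,D/t\}\le\sqrt D$, and the values $q$ sum to at most $D/t$. Given $z$, $t$ and $s$, the successive vectors $u_1$ and $u$, and hence $c'$, are determined by the following data.
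\begin{enumerate}
\item The initial $u_1$. It is supported in $\supp z$ and lies within distance $D$ of $z$. By Claim~\ref{cl:count}, there are $2^{O(D)}$ choices.
\item For each round, the positions in $\supp u_1$ that are zeroed to obtain $u$. Their total number is at most $\sum\lceil q\rceil\le2D/t$. They form a subset of $[t]\times[2D]$, so there are at most $(et^2)^{2D/t}=2^{O(D)}$ choices.
\item For each round that continues, the position of $y$ in $\Top(u)$. There are at most $(2D)^{\sqrt D}=2^{O(D)}$ choices in total.
\item For each round that continues, the vector $c_J$, where $J=\supp y\setminus\supp u_1$. The next $u_1$ is $u_1+c_J$. Put $r_y=\lceil\dist(y,c)+q\rceil$. The set $J$ is the union of $\supp y\setminus\supp c$ and $Q\cap\supp y$, so $|J|\le r_y$. Also $\dist(c_J,y_J)\le r_y$. Given $r_y$, Claim~\ref{cl:count} leaves $2^{O(r_y)}$ choices. The positive integers $r_y$ sum to at most $3D$, so there are $2^{O(D)}$ choices in total.
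\end{enumerate}
To compute $\mathcal L$, we run through all $z\in Y$ and all data within these bounds. We decode them using Lemma~\ref{lem:top}, and discard any attempt that produces more than $2D$ nonzero entries.
\end{proof}

\subsection{Assembling the clusters}\label{sec:final}

As in \cite{FGP,FGS}, we combine clusters by color coding \cite{AYZ}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=N-k\le D$. Splitting a cluster does not increase the cost, and single points cost nothing. So the task is to find disjoint clusters $C_1,\dots,C_h$, each with at least two points, such that $\sum_i(|C_i|-1)=r$ and the total cost is minimum. Such clusters contain at most $2r\le2D$ points altogether.

Compute the buckets, and for each bucket the list $\mathcal L$. A \emph{candidate} is a subset of $\Top(c')$ of size at least two, for some bucket and some $c'$ in its list. Its value is its total price at $c'$, which is at least its cost. There are $2^{O(D)}\beta N$ candidates.

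Suppose the optimum is at most $D$, and take optimal $C_1,\dots,C_h$. Each $C_i$ lies in a bucket. Apply Lemma~\ref{lem:replace} to $C_1,\dots,C_h$ in turn, with $R$ the union of the other current clusters. This preserves sizes and disjointness. We obtain disjoint candidates whose total value is the optimum.

By \cite{NSS}, in time $2^{O(r)}N\log N$ we can construct $2^{O(r)}\log N$ colorings $X\to[2r]$ such that every set of at most $2r$ points gets distinct colors in one of them. For each coloring and each $I\subseteq[2r]$, record the least value of a candidate whose points have distinct colors forming the set $I$. Dynamic programming over subsets of $[2r]$ then finds disjoint color sets $I_i$ with $\sum_i(|I_i|-1)=r$ and minimum total value. Every outcome is a valid clustering, and some coloring gives the optimum.

The total time is $2^{O(D)}\beta\,nd\log n$. Finally, $\eta^D\beta\le(1+\eta)^{D+\ell}$ for all $\eta>0$. Hence $\beta\le(1+1/\eta)^Dn^{\log(1+\eta)}$, which gives the second bound.
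\end{proof}

We now justify the remark about triangles. Given a tripartite graph $G$ and a constant $g$, name the vertices by words of length $g$ over $\lceil|V(G)|^{1/g}\rceil$ letters, and write each letter as a unit vector. Use one block of coordinates for each side of $G$. An edge becomes the vector with the names of its ends in two blocks and zeros in the third, and the edges between two sides form a group. For three selected edges, each of the $3g$ letter positions costs $1$ if its two letters agree and $2$ otherwise. So $G$ has a triangle if and only if this instance of \CS\ has a solution of cost $3g$. An $f(D)m^{1+\varepsilon}d$ algorithm would thus detect triangles in graphs with $m$ edges in time $O(m^{1+\varepsilon+1/g})$.

\section{Subexponential algorithms for $k\le D$}\label{sec:sub}

\subsection{Listing centroids}

A set $P\subseteq[d]$ is \emph{covered} by a set family $\mathcal E$ if there is a probability distribution on $\mathcal E$ under which every $j\in P$ lies in the random set with probability at least $1/4$. Marx \cite{Marx} lists such sets by trying all intersection patterns, which loses a factor $2^{O(|P|\log|P|)}$. We avoid this loss using the update rule for specialists of Freund, Schapire, Singer and Warmuth \cite{FSSW}.

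\begin{lemma}\label{lem:cover}
Let $\mathcal E$ consist of $m$ sets of size at most $\lambda$, and let $1\le s\le\lambda$. A family containing all covered sets of size at most $s$ can be listed in time $\bigl(m(2\lambda/s)^s\bigr)^{O(1)}$.
\end{lemma}
\begin{proof}
Treat each size $s'\le s$ separately. An \emph{expert} is an increasing partial map from $[s']$ to $[d]$ whose image lies in a member of $\mathcal E$. There are $M\le m2^s(e\lambda/s)^s$ experts, and each starts with mass $1/M$.

We build a tree of depth $s'$. At a node of depth $i-1$, the experts defined at $i$ are \emph{awake}. Let $W$ be their total mass, and let $W_j$ be the mass of those that map $i$ to $j$. For each $j$ with $W_j>0$, create a child with label $j$ and probability $\pi=W_j/W$. In this child, the awake experts that map $i$ to $j$ have their mass divided by $\pi$. The other awake experts get mass zero, and the remaining experts keep their mass. The total mass is still $1$.

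We explore only nodes whose path has probability at least $M^{-4}$, and output the label sets of the paths of full length. At most $M^4$ nodes are explored per level. Written over a common denominator, the masses have $O(2^s\log M)$ bits, since their length at most doubles per level. This gives the running time.

Let $P=\{j_1<\dots<j_{s'}\}$ be covered. For $H\in\mathcal E$, consider the expert $i\mapsto j_i$ defined on those $i$ with $j_i\in H$. It never loses mass along the path $j_1,\dots,j_{s'}$. As every $j_i$ lies in some $H$, this path exists in the full tree. Let $\pi_1,\dots,\pi_{s'}$ be its probabilities. The final mass of the expert is at most $1$, so
\[\sum_{i:\,j_i\in H}\log(1/\pi_i)\le\log M .\]
Averaging over $H$ gives $\frac14\sum_i\log(1/\pi_i)\le\log M$. So the path is explored.
\end{proof}

\begin{lemma}\label{lem:centroid}
Let $Y$ be a set of $m$ integer vectors, let $b\in\Z^d$, and let $1\le\rho\le\lambda$ be integers. In time $m^{O(1)}(2\lambda/\rho)^{O(\rho)}d$ one can compute a list containing every $c\in\Z^d$ such that $\dist(b,c)\le\rho$ and $c$ is an optimal centroid of a weighted cluster in $Y$ whose weighted average distance to $b$ is at most $\lambda$.
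\end{lemma}
\begin{proof}
By Claim~\ref{cl:major}, each $j\in\supp(c-b)$ lies in $\supp(y-b)$ for at least half of the cluster by weight. At most a quarter of the weight is farther than $4\lambda$ from $b$. So $\supp(c-b)$ is covered by the sets $\supp(y-b)$ of size at most $4\lambda$. List the supports by Lemma~\ref{lem:cover}, and the values by Claim~\ref{cl:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
A solution has weight at least $t$, so its average distance to its centroid is at most $\rho=\lceil D/t\rceil$. In particular, some member $b$ is within distance $\rho$ of the centroid. Try all $b$ and apply Lemma~\ref{lem:centroid} with $\lambda=2\rho$. For each listed vector, take the cheapest point of every group.
\end{proof}

\subsection{The algorithm for small $k$}

Now let $k\le D$, so that $N\le2D$. Join two points if they are within distance $D$. A cluster of cost at most $D$ lies in one connected component. We solve each component for every number of clusters up to $k$, and combine the answers by dynamic programming. A spanning tree shows that a component is non-constant in at most $2D^2$ coordinates. So, after preprocessing in time $O(Dnd)$, we may assume $d\le2D^2$.

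We solve a slightly more general problem. For $Y\subseteq X$ and a set $F$ of at most $D$ integer vectors that are already open as centroids, let
\[\opt(Y,F,k)=\min_{|S|\le k}\ \sum_{y\in Y}w(y)\dist(y,F\cup S).\]
Every branch of our algorithms returns $\infty$ or an upper bound on this value. We show that some branch returns the value itself, provided it is at most $D$.

For the analysis, fix an optimal $S\subseteq\Z^d$ of minimum size, and assign each point to a nearest vector of $F\cup S$. For $c\in S$, let $C_c$ be its cluster, $t_c$ its weight, and $D_c$ its cost. Then $C_c\ne\emptyset$, and $c$ is an optimal centroid of $C_c$.

\begin{lemma}\label{lem:small}
For $1\le k\le D$, one can compute $\opt(Y,F,k)$, if it is at most $D$, in time $2^{O(\sqrt{kD}+k\log D)}$.
\end{lemma}
\begin{proof}
Let $\theta=\lceil\sqrt{D/k}\,\rceil$, so that $D/\theta\le k\theta\le2\sqrt{kD}$. Call $c\in S$ \emph{large} if $t_c\ge\theta$, and let $B$ consist of $F$ and the large centroids. Any other $c\in S$ is \emph{near} if $\dist(c,B)\le t_c$, and \emph{remote} otherwise.

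For a large $c$, apply Lemma~\ref{lem:centroid} with $b$ a member of $C_c$ closest to $c$, $\rho=1+\lfloor D_c/\theta\rfloor$ and $\lambda=2\rho$. The list has size $D^{O(1)}2^{O(D_c/\theta)}$.

For a near $c$, apply it with $b$ a vector of $B$ closest to $c$, $\rho=t_c$ and $\lambda=t_c+\lceil D_c/t_c\rceil$. Since $t_c\log(4+2D_c/t_c^2)=O(t_c+\sqrt{D_c})$, the list has size $D^{O(1)}2^{O(\theta+\sqrt{D_c})}$.

We have $\sum_cD_c/\theta\le k\theta$ and $\sum_c\sqrt{D_c}\le\sqrt{kD}$. So we can guess the parameters of the lists, and then all large and near centroids, among $D^{O(k)}2^{O(k\theta)}$ possibilities.

It remains to guess the union $U$ of the remote clusters, which has at most $k\theta$ points. For $y\in Y$ let
\[\pi(y)=\min\{\theta,\lfloor2\dist(y,B)\rfloor\}/\theta,\]
where $\pi(y)=1$ if $B=\emptyset$. At most $k\theta$ points are not assigned to $B$. Hence $\sum_y\pi(y)\le k\theta+2D/\theta\le3k\theta$, and we discard guesses of $B$ that violate this bound.

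If $c$ is remote and $y\in C_c$, then $t_c<\dist(c,B)\le\dist(c,y)+\dist(y,B)\le2\dist(y,B)$. So $\pi(y)\ge t_c/\theta$, and
\[\prod_{y\in U}\pi(y)\ge\prod_{c\text{ remote}}(t_c/\theta)^{t_c}\ge2^{-k\theta}.\]
The number of sets whose product is at least $2^{-k\theta}$ is at most $2^{k\theta}\prod_y(1+\pi(y))=2^{O(k\theta)}$. These sets are closed under taking subsets, so they can be listed by backtracking.

For each of them of size at most $k\theta$, partition it optimally into the remaining number of clusters by dynamic programming over its subsets. Assign every other point to the nearest guessed or open centroid.
\end{proof}

\subsection{The algorithm for nearly linear $k$}

When $k$ is close to $D$, we cannot spend $\log D$ bits on each centroid. We show that either a few coordinates separate the centroids, or many centroids can be guessed cheaply.

\begin{lemma}\label{lem:large}
For $1\le k\le D$, one can compute $\opt(Y,F,k)$, if it is at most $D$, in time $2^{O(f(k))}$, where $f(k)=\sqrt{kD}\log(8D/k)$.
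\end{lemma}
\begin{proof}
The function $f$ is increasing on $[1,D]$, so we may guess $|S|$ and assume $|S|=k\ge1$. If $D\le4$ or $k\le D/\log^2D$, we use Lemma~\ref{lem:small}. Otherwise let $L=D/k<\log^2D$, and choose a prime $q\in[\sqrt L,4\sqrt L]$.

We will branch into $2^{O(f(k))}$ cases, each with at most two recursive calls in which $k$ is replaced by at most $15k/16$. This suffices, since $\sum_if((15/16)^ik)=O(f(k))$. Call an ordered pair $(c,c')\in S\times S$ \emph{close} if $\Ham(c,c')\le8q$. We try both of the following cases.

\smallskip\noindent\emph{Case 1: at most $k^2/8$ pairs are close.}
We sample coordinates, as in \cite{IM}. Put each coordinate into a set $J$ with probability $1/q$, pairwise independently. Affine functions over $\mathbb F_q$ give such a sample space of size $D^{O(1)}$. By Chebyshev's inequality, a pair that is not close agrees on $J$ with probability at most $1/8$. So the expected number of pairs that agree on $J$ is at most $k^2/4$.

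Call $y\in C_c$ \emph{misplaced} if $y_J\ne c_J$. The expected number of misplaced points is at most $D/q$. By Markov's inequality, some $J$ has fewer than $k^2/2$ agreeing pairs and at most $3D/q$ misplaced points.

Group the centroids by their restriction to this $J$. Every class has fewer than $k/\sqrt2$ members, so some union $S_1$ of classes has size $k_1\in[k/4,3k/4]$. From each cluster of $S_1$ pick a point that is not misplaced, if there is one. Take all points of $Y$ that agree on $J$ with a picked point. After adding or removing misplaced points, we get a set $Y_1$ that contains the clusters of $S_1$ and avoids those of $S\setminus S_1$. Hence
\[\opt(Y,F,k)=\opt(Y_1,F,k_1)+\opt(Y\setminus Y_1,F,k-k_1).\]
We guess $J$, $k_1$, the picked points and the corrections. The number of guesses is at most $D^{O(1)}(2eL)^k(2eq/3)^{3D/q}=2^{O(f(k))}$.

\smallskip\noindent\emph{Case 2: more than $k^2/8$ pairs are close.}
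Some centroid is close to more than $k/8$ centroids, and at most $k/32$ centroids have $D_c>32L$. So there is a set $G\subseteq S$ of more than $3k/32$ centroids with $D_c\le32L$ and pairwise Hamming distances at most $s=16q$.

Guess one $b\in G$. It is within distance $32L$ of a point, so there are $D^{O(L)}=2^{O(k)}$ choices. Translate so that $b=0$. Every point in a cluster of $G$ now has at most $s+32L$ nonzero entries. For each $y\in Y$ this sparse, define its \emph{shadow}
\[\{v\in\Z^d:\ \supp v\subseteq\supp y,\ |\supp v|\le s,\ \dist(v,y)\le32L\}.\]
A shadow has at most $\Gamma=(2L)^{O(q)}$ elements. Let $V$ be the set of vectors that lie in more than $5000L^2\Gamma$ shadows. Since $N\le2kL$, we have $|V|\le k/(2500L)$.

Two points are \emph{linked} if their shadows share a vector outside $V$. Each point is linked to $(2L)^{O(q)}$ others. Call $c\in G$ \emph{local} if $c\in Y$, or if some $z\in C_c$ is linked to all other points of $C_c$.

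\begin{claim}
At most $k/32$ centroids of $G$ are not local.
\end{claim}
\begin{proof}
Let $c\in G$ not be local. Then $c\notin Y$, so $t_c\le D_c\le32L$. For every $z\in C_c$ there is another point $y\in C_c$ that is not linked to $z$. Let $v=c_T$, where $T=\supp y\cap\supp z$. Outside $T$, each entry of $v$ equals the entry of $y$ or that of $z$. Therefore
\[\dist(y,v)+\dist(z,v)\le\dist(y,c)+\dist(z,c)\le32L .\]
So $v$ lies in both shadows, which forces $v\in V$. In particular $V\ne\emptyset$.

Put $h(x)=\dist(x,V)-\dist(x,c)$, and choose $z\in C_c$ maximizing $h$. The inequality above gives $h(y)\le-h(z)$. Let $g_c=\max\{0,h(z)\}$, and suppose that all vectors of $V$ are opened as centroids. Closing $c$ then increases the cost of $C_c$ by at most $32Lg_c$. If $c$ is kept, the cost of $C_c$ decreases by at least $g_c$, because $y$ may move to $V$.

Suppose that at least $(|V|+1)(32L+1)$ centroids of $G$ are not local. Open $V$, and close the $|V|+1$ of them with the smallest $g_c$. The savings on the others cover the loss, so we get an optimal solution smaller than $S$. This is a contradiction. Hence their number is less than $2|V|\cdot33L<k/32$.
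\end{proof}

So more than $k/16$ centroids are local. Consider a local $c\notin Y$ with its point $z$. By Claim~\ref{cl:major}, $\supp c$ is covered by the supports of $z$ and of the points linked to $z$. Moreover, $|\supp c|\le s$, and each entry of $c$ is within $(32L)^{1/p}$ of that of $z$.

By Lemma~\ref{lem:cover}, we can therefore list $N(2L)^{O(q)}=k(2L)^{O(q)}$ vectors that include all local centroids. We guess $\lceil k/16\rceil$ centroids of $S$ in this list, in $(2L)^{O(qk)}=2^{O(f(k))}$ ways. We move them to $F$ and recurse with $k-\lceil k/16\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
After the preprocessing, use the faster of Lemmas~\ref{lem:small} and~\ref{lem:large} with $F=\emptyset$. Note that $k\log D=k\log k+O(\sqrt{kD})$.
\end{proof}

\section{The lower bound}\label{sec:lower}

On binary inputs there are optimal binary centroids, so the optimum does not depend on $p$. Like Feige \cite{Feige}, we reduce from \textsc{Max Cut} using Hadamard matrices.

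We combine Dinur's PCP theorem \cite{Dinur} with the linear-size reductions of Papadimitriou and Yannakakis \cite{PY}. For some constants $\Delta\ge2$ and $\gamma>0$, they turn a formula of size $\mu$, in polynomial time, into an integer $g$ and a graph with $\nu\le\mu\log^{O(1)}\mu$ vertices and degrees at most $\Delta$. The maximum cut is at least $g$ if the formula is satisfiable, and at most $g-\gamma\nu$ otherwise. We may assume that $\nu$ is large.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
An \emph{item} is an incident vertex--edge pair. Each item lies in two \emph{parts}. One is the part of its vertex, where all items have sign $+1$. The other is the part of its edge, whose two items have opposite signs. For an assignment $z$ of values $\pm1$ to the items, let $z(P)$ be the signed sum over a part $P$, and let $\Psi(z)=\sum_Pz(P)^2$.

Flipping the $a$ minority items at a vertex raises its term by at least $4a$ and lowers the edge terms by at most $4a$. So $\Psi$ has a maximizer that is constant at each vertex, and
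\[\max\Psi=\sum_v\deg(v)^2+4\cdot\text{(maximum cut)}.\]

\smallskip\noindent\emph{Construction.}
Let $\lambda$ be a large constant power of two, and let $m$ be the least power of four with $m\ge\max\{\lambda^2,4\Delta\nu/k\}$. Put
\[s=\sqrt m/\lambda,\qquad h=2m(2\lambda^2+1),\qquad W=100\Delta m.\]
Split the vertex parts, and separately the edge parts, into as few \emph{groups} of at most $m$ parts as possible. The number $k'$ of groups satisfies $k'\le k$ and $k'm\le18\Delta\nu$. Index the parts in each group by elements of $[m]$.

Let $H$ be an $m\times m$ Hadamard matrix. We create one instance with $k'$ clusters for each $\xi$ in a $4$-wise independent family of vectors in $\{\pm1\}^m$ of polynomial size.

Each item gives four equal vectors, which belong to the item's two groups. Each group also has $W$ \emph{anchor} vectors. A group owns $32h$ \emph{label} coordinates, in which all its vectors are $1$, and $h$ \emph{test} coordinates. Vectors outside the group are $0$ in all of these.

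The test coordinates come in pairs, indexed by $j\in[m]$ and an integer $l$ with $|l|\le\lambda^2$. We describe the first coordinate of a pair by values $\pm1$, standing for the bits $1$ and $0$. An item $u$ with sign $\eta$ in part $P$ has value $a_u=\eta\xi_PH_{jP}$. The anchors have values summing to $-2\sum_ua_u-2ls$, where $u$ ranges over the items of the group. This number is even and at most $W$ in absolute value, so such values exist. On the vectors of the group, the second coordinate of the pair is the complement of the first.

\begin{claim}
Some optimal clustering has one cluster per group, which contains the anchors of that group, and puts each item into the cluster of one of its two groups.
\end{claim}
\begin{proof}
Let $e_i$ be the indicator vector of the label coordinates of group $i$. Its anchors are within distance $h$ of $e_i$, and its items within distance $33h$. Other anchors are at distance at least $64h$ from $e_i$, and other items at least $96h$.

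Take an optimal set of binary centroids. Group $i$ is \emph{guarded} if the centroid nearest to $e_i$, its \emph{guard}, is within distance $8h$ of $e_i$. Different groups have different guards. Suppose that some group is unguarded. Replace all centroids other than the guards by the vectors $e_i$ of the unguarded groups. No more centroids are removed than added, and each added one saves more than $6hW$ on its anchors.

Consider a removed centroid $c$. The anchors of guarded groups that $c$ served were within distance $9h$ of it, so they belong to one group. Each loses at most $2h$, since the guard is at least as close to $e_i$ as $c$ is. Every item vector now pays at most $41h$, so only items within distance $41h$ of $c$ can lose. These pairwise share a group, because items without a common group are at least $128h$ apart. So there are at most $2\Delta m$ of them.

The total loss for $c$ is at most $2hW+328\Delta mh<6hW$, which contradicts optimality. So every group is guarded, and assigning each vector to its nearest guard gives the claim.
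\end{proof}

\smallskip\noindent\emph{The cost.}
Such a clustering corresponds to an assignment $z$, where $z_u=1$ if $u$ is in the cluster of its vertex group. Consider the cluster of a group, with item set $T$, and put $y_j=\sum_PH_{jP}\xi_Pz(P)$, summing over the parts of the group. The test pair $(j,l)$ contributes $W+4|T|-2|\pm y_j-ls|$ to the cost of this cluster, with the plus sign for vertex groups. In all other coordinates the anchors are unanimous and form a majority, and each item vector pays $32h+h/2$ there in total. Define the even function
\[\varphi(y)=\sum_{|l|\le\lambda^2}|y-ls|-s\lambda^2(\lambda^2+1).\]
The total cost is then $K-(2m/s)\Psi'(z)$, where $K=O(\nu m)$ does not depend on $z$, and
\[\Psi'(z)=\frac sm\sum_{\text{groups}}\ \sum_{j\in[m]}\varphi(y_j).\]

For $|y|\le(\lambda^2+1)s$, the function $s\varphi(y)$ is the linear interpolation of $y^2$ between multiples of $s$. Beyond this range it continues linearly. As $(\lambda^2s)^2=\lambda^2m$, for all $y$ we get
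\[y^2-\frac{y^4}{\lambda^2m}\le s\varphi(y)\le y^2+\frac{m}{4\lambda^2}.\]
In each group, $\sum_jy_j^2=m\sum_Pz(P)^2$. For fixed $z$, $4$-wise independence gives $\mathbb E_\xi\,y_j^4\le3(\Delta^2m)^2$. Consequently,
\[\Psi'(z)\le\Psi(z)+\frac{k'm}{4\lambda^2},\qquad\mathbb E_\xi\,\Psi'(z)\ge\Psi(z)-\frac{3\Delta^4k'm}{\lambda^2}.\]
Choose $\lambda$ so that both error terms are less than $\gamma\nu$. Then the formula is satisfiable if and only if $\max\Psi'\ge\sum_v\deg(v)^2+4g-2\gamma\nu$ for some $\xi$. The corresponding budget is $O(\nu m)=O(\nu+\nu^2/k)$, as required.
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

For $p\in(0,1]$, \KC\ can be solved in time single-exponential in $D$ and almost linear in the input size, and in time subexponential in $D$ whenever $k=o(D)$. Our bounds fall short of the cleanest possible statement in two places.

First, we do not obtain time $f(D)\,nd$. The binomial factor in Theorem~\ref{thm:main} comes only from Lemma~\ref{lem:buckets}. The question is already of interest for distinct vectors and $k=n-1$, where the task is to find two vectors within distance $D$.

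Second, when $k$ lies between $D/\log^2D$ and $D$, the exponent in Theorem~\ref{thm:sub} can exceed $\sqrt{kD}$ by a factor of order $\log\log D$. We have neither removed this factor nor shown that it is needed.

\begin{thebibliography}{99}\small
\bibitem{AYZ} N. Alon, R. Yuster, U. Zwick. Color-coding. \emph{J. ACM} 42, 1995.
\bibitem{BFGS} S. Bandyapadhyay, F. V. Fomin, P. A. Golovach, K. Simonov. Parameterized complexity of feature selection for categorical data clustering. arXiv:2105.03753.
\bibitem{CKSS} V. Cohen-Addad, Karthik C. S., D. Saulpic, C. Schwiegelshohn. Near-optimal bounds for parameterized Euclidean $k$-means. arXiv:2603.28268.
\bibitem{CGL} R. Cole, L.-A. Gottlieb, M. Lewenstein. Dictionary matching and indexing with errors and don't cares. \emph{STOC} 2004.
\bibitem{Dinur} I. Dinur. The PCP theorem by gap amplification. \emph{J. ACM} 54, 2007.
\bibitem{Feige} U. Feige. NP-hardness of hypercube 2-segmentation. arXiv:1411.0821.
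\bibitem{FGP} F. V. Fomin, P. A. Golovach, F. Panolan. Parameterized low-rank binary matrix approximation. \emph{Data Min. Knowl. Discov.} 34, 2020. Preprint: arXiv:1803.06102.
\bibitem{FGPu} F. V. Fomin, P. A. Golovach, N. Purohit. Parameterized complexity of categorical clustering with size constraints. arXiv:2104.07974.
\bibitem{FGS} F. V. Fomin, P. A. Golovach, K. Simonov. Parameterized $k$-Clustering: The distance matters! arXiv:1902.08559. Published as: Parameterized $k$-Clustering: Tractability island. \emph{FSTTCS} 2019; \emph{J. Comput. Syst. Sci.} 117, 2021.
\bibitem{FKPPV} F. V. Fomin, S. Kratsch, M. Pilipczuk, M. Pilipczuk, Y. Villanger. Subexponential fixed-parameter tractability of cluster editing. arXiv:1112.4419.
\bibitem{FSSW} Y. Freund, R. E. Schapire, Y. Singer, M. K. Warmuth. Using and combining predictors that specialize. \emph{STOC} 1997.
\bibitem{IM} P. Indyk, R. Motwani. Approximate nearest neighbors: Towards removing the curse of dimensionality. \emph{STOC} 1998.
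\bibitem{Marx} D. Marx. Closest substring problems with small distances. \emph{SIAM J. Comput.} 38, 2008.
\bibitem{MIT} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650.
\bibitem{NSS} M. Naor, L. J. Schulman, A. Srinivasan. Splitters and near-optimal derandomization. \emph{FOCS} 1995.
\bibitem{PY} C. H. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. Syst. Sci.} 43, 1991.
\end{thebibliography}

\end{document}
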